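\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On a direct proof of the M\"obius-invariant Trudinger-Moser inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the Trudinger-Moser inequality of Mancini and Sandeep on the Poincar\'e disk, with the critical exponent $4\pi$ and an explicit bound. The function is tested against two of its level sets at once, and the Cauchy-Schwarz inequality is applied. No symmetrization or covering is needed, and Moser's inequality on the disk is obtained as a consequence instead of being assumed. The same tools give the cocompactness theorem of Adimurthi and Tintarev.
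\\[2mm]
\noindent 2020 {\em Mathematics Subject Classification.}
Primary 46E35; Secondary 26D10, 31A15.
\end{abstract}

\section{Introduction}

Let $B\subset\R^2$ be the open unit disk. Moser \cite{Moser}, sharpening a result of Yudovich, Pohozhaev and Trudinger, showed that
\begin{equation}\label{TM}
\sup_{u\in H_0^1(B),\ \|\nabla u\|_2\le 1}\ \int_B e^{4\pi u^2}\,dx<\infty .
\end{equation}
The subject of this note is the following stronger inequality, due (without the explicit constant) to Mancini and Sandeep \cite{MS}.

\begin{theorem}\label{thm:main}
If $u\in H_0^1(B)$ and $\|\nabla u\|_2\le1$, then
\begin{equation}\label{WTM}
\int_B\frac{e^{4\pi u^2}-1}{(1-|x|^2)^2}\,dx\le 64\pi e .
\end{equation}
\end{theorem}

Our proof rests on the formula for the Green function of the disk and on one integration by parts. In particular it does not use \eqref{TM}, which follows from it because the weight in \eqref{WTM} is at least $1$.

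\begin{corollary}
The supremum in \eqref{TM} does not exceed $\pi(1+64e)$.
\end{corollary}

\subsection{Earlier proofs}

Mancini and Sandeep \cite{MS} pass to radial functions by hyperbolic symmetrization and then apply \eqref{TM}. Adimurthi and Tintarev \cite{AT} apply \eqref{TM} and a local version of it on a covering of $B$ by M\"obius images of a smaller disk. For higher dimensions see \cite{MST,LT}. The shortest earlier proof that we know is Tintarev's \cite{Tintarev}: after hyperbolic symmetrization, he uses \eqref{TM} for $|x|\le\frac12$, and a pointwise radial bound together with Hardy's inequality for $|x|>\frac12$. That reduction takes only a few lines, but it relies on two substantial theorems. One is the P\'olya-Szeg\H o inequality in the hyperbolic plane. The other is Moser's inequality, which already contains the difficulty of the critical exponent.

A different route to inequalities of this kind was found by Adams \cite{Adams}, and extended to general measure spaces by Fontana and Morpurgo \cite{FM1,FM2}. There one writes $u$ as a potential, estimates its rearrangement by O'Neil's lemma, and finishes with the one-dimensional Adams-Garsia lemma. This approach is the closest to ours, and we borrow two ideas from it. The kernel is used only through its distribution function, and the integral is bounded by measuring the sublevel sets of a deficit in the exponent.

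Duality with the Green energy (Lemma~\ref{lem:dual}) is classical; for a recent use in this subject see \cite[Section~8]{LW}. Applied to one level set, it gives a weak-type bound analogous to Beurling's estimate for the Dirichlet space. Passing from Beurling's estimate to integrability at the critical exponent is the content of the Chang-Marshall theorem; see \cite{CM,Marshall}, and \cite{FI} for a recent short proof based on analyticity and the isoperimetric inequality. Here the corresponding passage is made by applying the same duality to \emph{two} level sets. The resulting inequality \eqref{key} takes the place of symmetrization, O'Neil's lemma and the one-dimensional lemma together. We have not found this step in the literature.

\subsection{M\"obius transformations and the Green function}

We identify $\R^2$ with $\mathbb C$ and put, for $x,y\in B$,
\[
\eta_x(y)=\frac{y-x}{1-\bar x y},\qquad
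K(x,y)=\log\frac1{|\eta_x(y)|^{2}},\qquad
d\nu=\frac{dx}{\pi(1-|x|^2)^2}.
\]
The maps $\eta_x$ preserve $\nu$. The kernel $K$ is positive and symmetric, and $K/4\pi$ is the Dirichlet Green function of $B$. We also use Hardy's inequality in the form
\begin{equation}\label{hardy}
\pi\int_B u^2\,d\nu\le\|\nabla u\|_2^2,\qquad u\in H_0^1(B).
\end{equation}
These standard facts are verified in the Appendix.

\subsection{Main results}

Theorem~\ref{thm:main} is proved in Section~2. In Section~3 we show that the method also gives the following statement.

\begin{theorem}\label{thm:coco}
Let $F\in C(\R)$, and suppose that $F(s)/(e^{4\pi s^2}-1)\to0$ both as $s\to0$ and as $|s|\to\infty$. Let $u_k\in H_0^1(B)$, $\|\nabla u_k\|_2\le1$, and assume that $u_k\circ\eta_{\zeta_k}\rightharpoonup0$ in $H_0^1(B)$ for every choice of points $\zeta_k\in B$. Then $\int_B|F(u_k)|\,d\nu\to0$.
\end{theorem}

This contains the cocompactness theorem of \cite{AT}, where it is assumed that $|F(s)|\le C|s|^re^{ps^2}$ with $r>2$ and $p<4\pi$. We do not revisit the applications to maximizers and profile decompositions given in that paper.

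\section{Proof of the M\"obius-invariant inequality}

For measurable $\varphi,\psi\ge0$ on $B$ write
\[
\langle\varphi,\psi\rangle=\int_B\!\int_B K(x,y)\,\varphi(x)\psi(y)\,d\nu(x)\,d\nu(y).
\]
Two simple lemmas are needed. The first is the Cauchy-Schwarz inequality for the Dirichlet integral.

\begin{lemma}\label{lem:dual}
Let $u\in H_0^1(B)$, $\|\nabla u\|_2\le1$, and $v=\sqrt{4\pi}\,|u|$. Then for every measurable $\varphi\ge0$,
\[
\Big(\int_B v\varphi\,d\nu\Big)^2\le\langle\varphi,\varphi\rangle .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\varphi$ is bounded and has compact support in $B$. Write $\varphi\,d\nu=f\,dx$. The function $w=\frac1{4\pi}\int_BK(\cdot,y)f(y)\,dy$ belongs to $H_0^1(B)$ and solves $-\Delta w=f$. Hence
\[
\Big(\int_B vf\,dx\Big)^2=\Big(\int_B\nabla v\cdot\nabla w\,dx\Big)^2
\le4\pi\|\nabla w\|_2^2=4\pi\int_B wf\,dx=\langle\varphi,\varphi\rangle .\qedhere
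\]
\end{proof}

\begin{lemma}\label{lem:kernel}
If $E\subset B$ and $m=\nu(E)\in(0,4]$, then for every $x\in B$,
\[
\frac1m\int_EK(x,y)\,d\nu(y)\le\log\frac{5e}{m}.
\]
\end{lemma}

\begin{proof}
Since $\eta_x$ preserves $\nu$, for $\tau>0$ we have
$\nu\{K(x,\cdot)>\tau\}=\nu\{|z|^2<e^{-\tau}\}=1/(e^\tau-1)$. Therefore
\[
\int_EK(x,y)\,d\nu(y)\le\int_0^\infty\min\Big\{m,\frac1{e^\tau-1}\Big\}\,d\tau
=m\log\frac{1+m}{m}+\log(1+m),
\]
and the right side is at most $m\log\frac5m+m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v=\sqrt{4\pi}\,|u|$, $E_t=\{v^2\ge t\}$ and $m(t)=\nu(E_t)$. We have to show that
\[
\int_B(e^{v^2}-1)\,d\nu=\int_0^\infty m(t)e^t\,dt\le64e .
\]
By \eqref{hardy}, $\int_0^\infty m(t)\,dt=\int_Bv^2\,d\nu\le4$. So the interval $0<t<1$ contributes at most $4e$, and $m(t)\le4$ for $t\ge1$. For $t$ in $J=\{t\ge1:\ m(t)>0\}$, define the deficit $\delta(t)$ and the probability density $\varphi_t$ by
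\[
\log\frac{5e}{m(t)}=t+\delta(t),\qquad \varphi_t=\frac{\one_{E_t}}{m(t)} .
\]

Let $s\le t$ belong to $J$. By Lemma~\ref{lem:kernel}, each of $\langle\varphi_s,\varphi_s\rangle$ and $\langle\varphi_t,\varphi_s\rangle=\langle\varphi_s,\varphi_t\rangle$ is at most $s+\delta(s)$, while $\langle\varphi_t,\varphi_t\rangle\le t+\delta(t)$. Lemma~\ref{lem:dual} with $\varphi=\varphi_s+\varphi_t$ now gives
\[
(\sqrt s+\sqrt t\,)^2\le3\big(s+\delta(s)\big)+\big(t+\delta(t)\big),
\]
that is,
\begin{equation}\label{key}
2\sqrt s\,(\sqrt t-\sqrt s\,)\le3\delta(s)+\delta(t).
\end{equation}
Taking $s=t$ we see that $\delta\ge0$. If $\delta(s)\le\lambda$ and $\delta(t)\le\lambda$, then \eqref{key} and $s\ge1$ yield
\[
t-s=2\sqrt s\,(\sqrt t-\sqrt s\,)+(\sqrt t-\sqrt s\,)^2\le4\lambda+4\lambda^2 .
\]
Thus the set $\{t\in J:\ \delta(t)\le\lambda\}$ has diameter, and hence Lebesgue measure, at most $4\lambda+4\lambda^2$. Writing $e^{-\delta}=\int_\delta^\infty e^{-\lambda}\,d\lambda$, we conclude that
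\[
\int_1^\infty m(t)e^t\,dt=5e\int_Je^{-\delta(t)}\,dt
\le5e\int_0^\infty(4\lambda+4\lambda^2)e^{-\lambda}\,d\lambda=60e .\qedhere
\]
\end{proof}

\begin{remark}
No effort was made to optimize the bound $64\pi e$. The exponent $4\pi$, however, is optimal, as Moser's functions $u_L=(4\pi L)^{-1/2}\min\{K(0,\cdot),L\}$ show. They satisfy $\|\nabla u_L\|_2=1$, and for $p>4\pi$
\[
\int_B(e^{pu_L^2}-1)\,d\nu\ge\frac{e^{pL/4\pi}-1}{e^L-1}\to\infty\qquad\text{as }L\to\infty .
\]
\end{remark}

\section{Cocompactness}

\begin{proof}[Proof of Theorem~\ref{thm:coco}]
Fix $t>0$, and let $v_k=\sqrt{4\pi}\,|u_k|$, $A_k=\{v_k^2\ge t\}$ and $m_k=\nu(A_k)$. By \eqref{hardy}, $m_k$ is finite. We claim that $m_k\to0$. Set
\[
h(z)=\big(K(0,z)-t/2\big)_+,\qquad I_k=\sup_{x\in B}\int_{A_k}h(\eta_x(y))\,d\nu(y).
\]
Since $K(x,y)\le t/2+h(\eta_x(y))$, Lemma~\ref{lem:dual} with $\varphi=\one_{A_k}$ gives $tm_k^2\le\frac t2m_k^2+m_kI_k$. Hence $m_k\le2I_k/t$.

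The function $h$ is square integrable and has compact support in $B$. Using $\one_{A_k}\le t^{-1/2}v_k$, the substitution $y=\eta_{-x}(z)$ and the Cauchy-Schwarz inequality, we get
\[
I_k\le t^{-1/2}\sup_{x\in B}\int_Bh\cdot(v_k\circ\eta_{-x})\,d\nu
\le C_t\sup_{\zeta\in B}\|u_k\circ\eta_\zeta\|_{L^2(B,dx)} .
\]
By the hypothesis and Rellich's theorem, $\|u_k\circ\eta_{\zeta_k}\|_{L^2(B,dx)}\to0$ for every sequence $\zeta_k$. So the last supremum tends to zero, and the claim follows.

Given $\epsilon>0$, the assumptions on $F$ provide $t>0$ and $C_\epsilon$ such that
\[
|F(s)|\le\epsilon\,(e^{4\pi s^2}-1)+C_\epsilon\one_{\{4\pi s^2\ge t\}},\qquad s\in\R .
\]
Theorem~\ref{thm:main} and the claim give $\limsup_k\int_B|F(u_k)|\,d\nu\le64e\,\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

\section{Appendix}

For completeness we check the facts listed in Subsection~1.2.

\medskip\noindent
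{\em The measure.} The map $\eta_x$ is a conformal automorphism of $B$ with inverse $\eta_{-x}$, and
\[
1-|\eta_x(y)|^2=\frac{(1-|x|^2)(1-|y|^2)}{|1-\bar xy|^2}=|\eta_x'(y)|\,(1-|y|^2).
\]
Its Jacobian is $|\eta_x'|^2$, so it preserves $\nu$. In polar coordinates one finds $\nu\{|z|<r\}=r^2/(1-r^2)$.

\medskip\noindent
{\em The Green function.} We have
\[
\frac{K(x,y)}{4\pi}=\frac1{2\pi}\log\frac1{|x-y|}+\frac1{2\pi}\log|1-\bar xy| ,
\]
which is symmetric and vanishes for $|x|=1$. Let $f$ be bounded with compact support in $B$. Then $w=\frac1{4\pi}\int_BK(\cdot,y)f(y)\,dy$ is the sum of the logarithmic potential of $f$, which is of class $C^1$, and a function harmonic near $\overline B$. Hence $w\in C^1(\overline B)$, $w=0$ on $\partial B$, and $-\Delta w=f$ weakly. In particular $\int_B\nabla g\cdot\nabla w\,dx=\int_Bgf\,dx$ for all $g\in H_0^1(B)$.

\medskip\noindent
{\em Hardy's inequality.} The field $X=x/(1-|x|^2)$ has divergence $2/(1-|x|^2)^2$. For $u\in C_0^\infty(B)$, integration by parts gives
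\[
0\le\int_B|\nabla u+uX|^2\,dx=\int_B|\nabla u|^2\,dx-\int_B\frac{2-|x|^2}{(1-|x|^2)^2}\,u^2\,dx .
\]
Since $2-|x|^2\ge1$, this proves \eqref{hardy} for such $u$. The general case follows by density and Fatou's lemma.

\end{document}
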